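\documentstyle[12pt]{article}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\beqa{\begin{eqnarray}}
\def\eeqa{\end{eqnarray}}
\def\th{\theta}
\def\ov{\overline}
\def\Tr{{\rm Tr}\,}
\def\ch{{\rm ch}}
\def\ind{{\rm ind}}
\def\Ind{{\rm Ind}}
\def\Fix{{\rm Fix}\,}
\def\co{{\cal O}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\makeatletter
\@addtoreset{equation}{section}
\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\begin{center}
{\LARGE Supersymmetric Vacua of the Obstructed\\[2mm] $D$=4 Type IIB Orientifolds}\\[8mm]
{\bf Abstract}
\end{center}

\begin{quote}
The $Z_4$, $Z_8$, $Z_8'$ and $Z_{12}'$ type IIB orientifolds with the Gimon-Polchinski projection have a twisted tadpole that ordinary 9-branes and 5-branes cannot cancel, and the known remedy breaks supersymmetry. We show that all four have tadpole-free $N$=1 vacua with the same projection. The tadpole is cancelled by magnetic flux on fractional 5-branes, and supersymmetry fixes some blow-up modes at values of order $\alpha'/V_3$, where $V_3$ is the area of the third torus. The $Z_4$ vacuum is chiral, with gauge group $U(8)^2\times U(2)^4$. We also show that the blow-up is unavoidable: at the orbifold point no set of D-branes, supersymmetric or not, cancels both the R-R and the NS-NS tadpoles. Finally, we construct supersymmetric $Z_2\times Z_4$ and $Z_4\times Z_4$ orientifolds, which do exist at the orbifold point. Each of the seventeen Abelian $N$=1 point groups thus has a supersymmetric orientifold with an O9-plane.
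\end{quote}

\section{Introduction}

Orientifolds of toroidal orbifolds \cite{sag} are the simplest compactifications of the type I string, but it has not been settled which of them admit supersymmetric vacua. In six dimensions every $Z_N$ orbifold does, with the projection of Gimon and Polchinski (GP) \cite{gp,gj}. In four dimensions there are seventeen Abelian point groups with $N$=1 supersymmetry, and solutions were soon found for eleven of them \cite{early,zwart,afiv}. Zwart \cite{zwart} found none for $Z_2\times Z_4$ and $Z_4\times Z_4$. Aldazabal, Font, Ib\'a\~nez and Violero \cite{afiv} showed that in $Z_4$, $Z_8$, $Z_8'$ and $Z_{12}'$ the Klein bottle has a divergence proportional to $1/V_3$, which neither the 9-branes nor the 5-branes of the model can cancel. The obstruction also shows up as a gauge anomaly \cite{afiv,abiu}.

The closest later work is that of Rabad\'an and Uranga \cite{ru}. They cancelled the R-R tadpole of the $Z_4$ model with brane-antibrane pairs, which break supersymmetry. One can instead change the projection to one with vector structure, but then one needs antibranes \cite{aadds} or hypothetical 5-branes of negative tension \cite{kr1}. For $Z_2\times Z_4$ and $Z_4\times Z_4$, Klein and Rabad\'an \cite{kr2} found solutions with antibranes when the $Z_4$ has vector structure, and no solution otherwise (in the absence of Wilson lines).

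In this paper we obtain three results.
\begin{enumerate}
\item[(i)] At the orbifold point of the $Z_4$, $Z_8$, $Z_8'$ and $Z_{12}'$ GP orientifolds, no collection of D-branes cancels all massless tadpoles. This extends the result of \cite{afiv} from flat 9-branes and 5-branes to arbitrary unitary boundary states.
\item[(ii)] The same four orientifolds have $N$=1 vacua with no tadpoles for every sufficiently large $V_3$. They contain 32 9-branes and 32 magnetized 5-branes, and they approach the orbifold point as $V_3\to\infty$.
\item[(iii)] The $Z_2\times Z_4$ and $Z_4\times Z_4$ orientifolds with one exotic type of O5-plane have $N$=1 vacua with no tadpoles at the orbifold point. For $Z_2\times Z_4$ this holds both with and without vector structure in the $Z_4$.
\end{enumerate}
To our knowledge these results are new, although the ingredients are not. Magnetized branes in type I orbifolds were developed in \cite{mag}, and the role of blow-up modes as Fayet-Iliopoulos terms is due to \cite{dm}. That a flux gives a fractional brane a twisted four-form charge appears in \cite{dt}, where this charge had to cancel among the branes. Here we use it to cancel the crosscap. The fluxes in (iii) are those which compensate an exotic O5-plane in $Z_2\times Z_2$ models \cite{dt,ms}. What is new there is the cancellation of the twisted crosscap charges produced by the elements of order four.

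As in \cite{afiv}, we work at the order of the disk and crosscap amplitudes, and we do not consider effects non-perturbative in the string coupling. The results are exact in $\alpha'$. The vacua in (ii) are not free field theories, and their existence relies on standard properties of K3 conformal field theories which we state in section 2.

\section{Branes, blow-up modes and tadpoles}

We take $X=T^4\times T^2_3$ with no $B$-field, and measure the areas $V_j$ in units of $4\pi^2\alpha'$. An element $g$ of the point group $G$ acts on the complex coordinates as $gY_j=a_j(g)Y_j$, with $a_1a_2a_3=1$. Its fixed locus is $X^g$. The four cyclic groups are generated by $\th$, with $a_j(\th)=e^{2\pi iv_j}$ and $v$ as in Table~\ref{tg}. For these groups $R=\th^{N/2}$, $H$ is the subgroup acting trivially on $T^2_3$, and $\Fix g$ is the fixed set of $g$ in $T^4$.

\begin{table}[htb]
\renewcommand{\arraystretch}{1.25}
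\begin{center}
\begin{tabular}{|c|c|c|l|}
\hline
$G$ & $v$ & $H$ & Number of fixed points in $T^4$\\
\hline\hline
$Z_4$ & $\frac14(1,1,-2)$ & $Z_2$ & $\th$: 4, \ $R$: 16\\
$Z_8$ & $\frac18(1,3,-4)$ & $Z_4$ & $\th$: 2, \ $\th^2$: 4, \ $R$: 16\\
$Z_8'$ & $\frac18(1,-3,2)$ & $Z_2$ & $\th$: 2, \ $\th^2$: 4, \ $R$: 16\\
$Z_{12}'$ & $\frac1{12}(1,5,-6)$ & $Z_6$ & $\th,\th^2$: 1, \ $\th^3$: 4, \ $\th^4$: 9, \ $R$: 16\\
\hline
\end{tabular}
\end{center}
\caption{The four cyclic groups.\label{tg}}
\end{table}

\subsection{Closed string sector}

For the cyclic groups we write the orbifold as $({\rm K3}\times T^2_3)/(G/H)$, with ${\rm K3}=T^4/H$. The orbifold is a regular point of the moduli space of K3 conformal field theories \cite{k3}. At fixed complex structure the nearby theories are labelled by a vector $\varpi\in H^{\rm even}({\rm K3},{\bf C})$, whose real and imaginary parts are orthogonal and of equal positive norm. The exact central charge of a brane on K3 is the Mukai pairing of its charge with $\varpi$.

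At the orbifold point $\varpi$ is untwisted. Its imaginary part is the K\"ahler form, and its real part is a combination of the point class and the fundamental class. We add a small real twisted vector to ${\rm Im}\,\varpi$, and restore the equality of norms by adding a multiple of the point class to ${\rm Re}\,\varpi$. The components of the twisted vector are the blow-up modes. If they are invariant under $G$ and $\Omega$, this is an exactly marginal deformation of the orientifold.

\subsection{Open string sector}

A brane configuration on $X$ defines a $G$-equivariant K-theory class $E$. Its R-R charges in the $g$-twisted sector are given by the form
\beq
\ch_g(E)={\rm Str}\,\left(\gamma_g\,e^{F/2\pi}\right)\Big|_{X^g} .
\eeq
We take the $\gamma_g$ to be an ordinary representation and put the phases into the parity, which acts as
\beq
PE=E^\vee\otimes\chi
\eeq
for a character $\chi$ of $G$. The O5-planes of an element $R$ of order two are standard if $\chi(R)=-1$ and exotic if $\chi(R)=1$. For the four cyclic groups the GP projection is $\chi=a_1$, i.e.\ $\chi(\th)=e^{2\pi i/N}$. The 9-brane matrices of \cite{afiv}, which obey $\gamma^N=-1$, are $e^{-i\pi/N}\gamma_\th$.

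If $W_0$ is equivariant under a subgroup $K\subset G$, we write $\Ind\,W_0=\bigoplus_{g\in G/K}gW_0$ for the sum of its images. Elements outside $K$ permute the summands freely, so that
\beq
\ch_g(\Ind\,W_0)=0\qquad{\rm for}\ g\notin K .
\label{indzero}
\eeq
All our models have the form
\beq
E=W\oplus PW ,\qquad W=\Ind\,W_0 .
\label{EW}
\eeq
Since $\Omega$ just exchanges $W$ and $PW$, there are no further algebraic conditions on the Chan-Paton matrices.

For the cyclic groups $K=H$, and we use three kinds of $H$-equivariant branes.
\begin{itemize}
\item $\co_l$ is a 9-brane with no Wilson lines, on which $H$ acts by $\chi^l$.
\item $B$ is the sum of the $H$-images of a 9-brane with a generic Wilson line. It has no twisted charge.
\item $D_{x,j}(n,m)$ is a fractional 5-brane on the $H$-orbit of a point $x\in T^4$. The stabilizer $H_x$, of order $h_x$, acts on it by $\chi^j$, with $j$ defined mod $h_x$. It wraps $T_3^2$ $n$ times and carries $m$ units of constant flux, with $n$ and $m$ coprime.
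\end{itemize}
The class of a supersymmetric 5-brane is minus that of the structure sheaf of $x\times T^2_3$. If $\omega_3$ is the unit volume form on $T^2_3$, then for $s\in H_x$, $s\neq1$,
\beq
\ch_s\,D_{x,j}(n,m)=-|1-\chi(s)|^2\,\chi(s)^j\,(n+m\,\omega_3),\qquad
PD_{x,j}(n,m)=D_{x,1-j}(n,-m).
\label{chD}
\eeq

Each of these branes is the product of a brane on K3 and a brane on $T^2_3$. We normalize the blow-up modes $\xi_{x,j}$ through the central charge of the 5-branes,
\beq
Z(D_{x,j}(n,m))=\frac1{h_x}\,(1+i\xi_{x,j})\,(nV_3+im),\qquad \sum_j\xi_{x,j}=0 .
\label{ZD}
\eeq
The constraint holds because the sum over $j$ of the K3 factors is the point class. Invariance under $G$ and $\Omega$ requires
\beq
\xi_{gx,j}=\xi_{x,j},\qquad \xi_{x,1-j}=-\xi_{x,j}.
\label{xiinv}
\eeq
The second condition is the statement $Z(PE)=\ov{Z(E)}$. It leaves one mode for each twisted hypermultiplet of \cite{gp,gj}.

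The central charge of $B$ is real and positive. For $\co_l$, note that $-|1-\chi|^2\chi^j=\chi^{j+1}-2\chi^j+\chi^{j-1}$, and that $c_j=j(h-j)/2h$, continued periodically, has second difference $\delta_{j,0}-1/h$. Hence $\co_l$ has the same twisted charges at $x$ as $\sum_jc_jD_{x,j+l}(1,0)$. It follows that
\beq
{\rm Im}\,Z(\co_l)=V_3\sum_{x}\frac1{2h_x^2}\sum_{j=0}^{h_x-1}j(h_x-j)\,\xi_{x,j+l},
\label{ZO}
\eeq
where $x$ runs over the $H$-orbits of fixed points. The real part is positive for small $\xi$.

We will use two standard facts about these branes.

(a) They persist as BPS branes for small $\xi$. The only massless fields on one such K3 brane are a $U(1)$ vector multiplet and, for $B$, a neutral hypermultiplet. Without charged matter, the Fayet-Iliopoulos term $\xi$ can only rotate the supersymmetry which the brane preserves \cite{dm,pi}. The mathematical counterpart is that stability of an object with primitive Mukai vector on K3 is an open condition \cite{bri}.

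(b) The supersymmetry preserved by a BPS brane is labelled by the phase of $Z$ \cite{pi}. If all branes have the phase of the crosscap, the model has $N$=1 supersymmetry. Spectral flow then relates the NS-NS tadpoles to the R-R ones, so that they vanish together.

Since $Z(PE)=\ov{Z(E)}$, the phase of the crosscap is $0$ or $\pi$. It is $0$ at $\xi=0$, and therefore for all small $\xi$. The supersymmetry conditions are thus
\beq
\xi_{x,j}=-\frac{m}{nV_3}\quad\mbox{for each $D_{x,j}(n,m)$ present},\qquad
{\rm Im}\,Z(\co_l)=0\quad\mbox{for each $\co_l$ present}.
\label{susy}
\eeq
If they hold for $W_0$, they hold for its images by (\ref{xiinv}).

\subsection{Tadpole cancellation}

We state here the R-R tadpole conditions for general branes, and derive them in the appendix. They are topological and do not depend on $\xi$. Let $R_i$ be the reflection which fixes the $i$-th torus, and $[T_i]$ the four-form dual to that torus. The untwisted conditions are
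\beq
\ch(E)=32+32\sum_{R_i\in G}\chi(R_i)\,[T_i].
\label{tu}
\eeq
Let $C$ be a component of $X^s$, $s\ne1$, and let $t_C(s)$ be the zero-form part of $\ch_s(E)$ on $C$. Then
\beq
t_C(s)=4\sum_{g^2=s,\ C\subset X^g}\chi(g)\prod_{j=1}^3\,(1+a_j(g)).
\label{tt}
\eeq
If $C$ is a torus along the $i$-th plane there is a second charge, $f_C(s)=\int_C\ch_s(E)$. With $j,k$ the other two planes, it must satisfy
\beq
f_C(s)=8\sum_{g^2=s,\ gC=C,\ a_i(g)=-1}\chi(g)\,\left(a_j(g)+a_k(g)\right).
\label{tf}
\eeq
As a check, for odd $N$ eq.~(\ref{tt}) gives $\Tr\gamma_{\th^{2k}}=32\prod_j\cos\pi kv_j$. For $Z_6$ it gives $t(\th^2)/\chi(\th)=16$ at the origin of $T^4$ and $4$ at the other fixed points. These are the conditions of \cite{afiv}. Eq.~(\ref{tf}) is their $1/V_3$ tadpole.

We now specialize to Table~\ref{tg}, and label the torus $x\times T^2_3$ by $x$. Eq.~(\ref{tu}) asks for 32 9-branes and 32 5-branes. The square roots of an element come in pairs $g,gR$, with opposite values of $\chi$. In $Z_8$ with $g=\th^2$, and in $Z_8'$ with $g$ an odd power of $\th$, multiplication by $R$ exchanges $a_1$ and $a_2$ and preserves the fixed locus. The two terms in (\ref{tt}) then cancel. The only other terms occur in $Z_{12}'$, for $s=\th^{\pm4}$. With $w=e^{2\pi i/6}$, the root $\th^8$ of $\th^4$ gives $-8w$ at all nine fixed points, and the root $\th^2$ gives $24w$ at the origin. Thus all the $t_C(s)$ vanish, except for
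\beq
Z_{12}':\qquad t_0(\th^4)=16w,\qquad t_x(\th^4)=-8w\quad(x\neq0),
\label{t12}
\eeq
and the complex conjugates for $\th^8$.

In (\ref{tf}) we have $a_1a_2=-1$, so that $\chi(g)(a_1+a_2)=\chi(s)-1$. The roots $g$ and $gR$ now have the same fixed points and add up to
\beq
f_x(g^2)=16\left(\chi(g^2)-1\right)\qquad{\rm for}\quad a_3(g)=-1,\ \ x\in\Fix g .
\label{fc}
\eeq
All other $f_x(s)$ vanish. In each of the four models some charge (\ref{fc}) is non-zero.

\section{The obstruction at the orbifold point}

In this section we prove result (i). By a D-brane we mean any unitary superconformal boundary condition of the internal theory, tensored with Neumann conditions in space-time. It need not preserve space-time supersymmetry or be described by free fields. A brane of the orbifold lifts to an invariant brane of the $T^6$ theory, which has the same untwisted couplings up to a common factor. We decompose the lift into elementary boundary conditions $b$, with disk partition functions $g_b>0$.

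Let $\psi^r,\tilde\psi^r$, $r=8,9$, be the real world-sheet fermions of $T_3^2$ in an orthonormal frame. On the upper half plane, conformal invariance and the bulk operator products fix
\beq
\langle\psi^r(z)\psi^r(z')\rangle_b=\frac1{z-z'},\quad
\langle\tilde\psi^r(\bar z)\tilde\psi^r(\bar z')\rangle_b=\frac1{\bar z-\bar z'},\quad
\langle\psi^r(z)\tilde\psi^r(\bar z')\rangle_b=\frac{M^r_b}{z-\bar z'} ,
\eeq
with no sum over $r$. Signs are chosen so that a Neumann direction has $M=1$. On the real axis $\psi^r$ and $\tilde\psi^r$ are hermitian boundary fields of weight $1/2$, and their difference has squared norm $2(1-M_b^r)$. By unitarity,
\beq
M^r_b\le1,\qquad\mbox{with equality only if $\psi^r=\tilde\psi^r$ on the boundary}.
\label{bound}
\eeq
This is a simple case of the bounds on reflection coefficients discussed in \cite{qrw}.

The coupling of $b$ to the four-dimensional dilaton is proportional to $g_b$. Its coupling to the state $\sum_r\psi^r_{-1/2}\tilde\psi^r_{-1/2}|0\rangle$, which changes $V_3$, is proportional to $g_b(M^8_b+M^9_b)$. The only crosscaps which couple to untwisted states are those of $\Omega$ and $\Omega R$, and both are Neumann along $T^2_3$. Their two couplings are therefore $-g_O$ and $-2g_O$ for some $g_O$. If both NS-NS tadpoles vanish, then
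\beq
\sum_b g_b\,\left(2-M^8_b-M^9_b\right)=0 .
\eeq
By (\ref{bound}), every brane obeys $\psi^r=\tilde\psi^r$ for $r=8,9$.

This is a local identity on the boundary, so it also holds in the presence of a twist field. In a sector twisted by $s\in H$ these four fermions have zero modes. They act on a four-dimensional space of R-R ground states, which is $H^*(T_3^2)$. The two gluing conditions select a single state in this space, the one to which an unmagnetized wrapped brane couples. Hence $\ch_s$ has no component along $\omega_3$, and $f_x(s)=0$ for every brane. This contradicts (\ref{fc}) and proves (i).

In particular, there is no supersymmetric vacuum at the orbifold point, whatever fluxes, non-Abelian bundles or bound states are used. Any cancellation of the R-R tadpoles there, such as that of \cite{ru}, leaves an NS-NS tadpole.

\section{$Z_N$ models with GP action}

We now prove result (ii). In a configuration (\ref{EW}), all charges in sectors $s\notin H$ vanish by (\ref{indzero}), as required. Let $N_{x,j}$ and $M_{x,j}$ be the total wrapping number and flux of the 5-branes of type $j$ at $x$, images included. Let $\gamma_{s,9}$ be the 9-brane matrix. By (\ref{chD}), for $s\in H_x$, $s\neq1$,
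\beqa
t_x(s)&=&\Tr\gamma_{s,9}-|1-\chi(s)|^2\sum_jN_{x,j}\,\chi(s)^j ,\nonumber\\
f_x(s)&=&-|1-\chi(s)|^2\sum_jM_{x,j}\,\chi(s)^j .
\label{tfb}
\eeqa
The total flux vanishes because $M_{x,1-j}=-M_{x,j}$.

Our solutions are listed in Table~\ref{tm}. For each we check the R-R conditions and then solve (\ref{xiinv}) and (\ref{susy}). All the $\xi_{x,j}$ will be proportional to $1/V_3$, so that facts (a) and (b) apply once $V_3$ is large enough. The discrete R-R charges are checked in the appendix.

\begin{table}[htb]
\renewcommand{\arraystretch}{1.35}
\small
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$G$ & 9-branes in $W_0$ & 5-branes in $W_0$ & Gauge group\\
\hline\hline
$Z_4$ & $8\,\co_0$ & $2\sum_{x\in\Fix\th}D_{x,0}(1,1)$ & $U(8)^2\times U(2)^4$\\
\hline
$Z_8$ & $4\,\co_0+4\,\co_2$ & $2\sum_{x\in\Fix\th}[D_{x,0}(1,1)+D_{x,3}(1,1)]$ & $U(4)^4\times U(2)^4$\\
\hline
$Z_8'$ & $4\,\co_0$ & $\sum_{x\in\Fix\th^2}D_{x,0}(1,1)$ & $U(4)^4\times U(1)^4$\\
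\hline
$Z_{12}'$ & $2\,\co_2+B$ & $D_{0,0}(1,2)+D_{0,4}(1,2)$ & $U(2)^2\times U(1)^5$\\
 & & $+\,D_{0,5}(3,2)+D_{y,0}(1,2)$ & \\
\hline
\end{tabular}
\end{center}
\caption{Supersymmetric vacua with the GP projection. Each 5-brane has a generic Wilson line on $T^2_3$, the same for repeated copies. The $U(1)$'s are counted before any of them become massive. In the last row $y$ is a non-zero fixed point of $\th^3$.\label{tm}}
\end{table}

\subsection{$Z_4$}

Eq.~(\ref{fc}) requires $f_x(R)=-32$ at the four fixed points of $\th$, and $f_x(R)=0$ at the other twelve fixed points of $R$. At each of the four points we have
\beq
N_{x,j}=(4,4),\qquad M_{x,j}=(4,-4),
\label{NM4}
\eeq
which makes 32 5-branes. The 32 9-branes form eight regular representations of $G$. Then (\ref{tfb}) gives $t_x(R)=0$, and $f_x(R)=-4(4+4)=-32$ at the four points. All R-R tadpoles cancel.

The 5-branes fix $\xi$ at the four points. By (\ref{ZO}), the 9-branes require $\sum_x\xi_{x,0}=0$, summed over all sixteen points. A solution is
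\beq
\xi_{x,0}=-\xi_{x,1}=\left\{\begin{array}{ll}-1/V_3 & \mbox{at the four points with 5-branes},\\ +1/(3V_3) & \mbox{at the other twelve}.\end{array}\right.
\label{xi4}
\eeq

The chiral spectrum follows from eqs.~(\ref{index}) and (\ref{spec}) of the appendix. The two 9-brane stacks are the trivial bundles with characters $1$ and $\chi^2$. The four 5-brane stacks are $d=\Ind\,D_{x,0}(1,1)$. For $l=0,1,2,3$ one finds
\beqa
&&\ind(\chi^l)=0,-2,0,2,\qquad \ind(d\,\chi^l)=-1,0,-1,0,\nonumber\\
&&\ind(d\otimes d\,\chi^{-1})=\ind(\psi^2d\;\chi^{-1})=-8 .
\eeqa
Up to vector-like matter, the charged multiplets are therefore
\beqa
99:&\quad&2\,(28,1)+2\,(1,28)+2\,(\ov8,\ov8),\nonumber\\
95:&&\sum_{x}\left[(8,1;\ov2_x)+(1,8;\ov2_x)\right],\nonumber\\
55:&&\sum_x8\,\ov A_x ,
\eeqa
where $A_x$ is the antisymmetric tensor of the $U(2)$ at $x$. The 99 sector contributes $2\cdot4-2\cdot8=-8$ to each $SU(8)^3$ anomaly. This is the anomaly noticed in \cite{afiv,abiu}. The flux makes the 95 sector chiral, and its $4\cdot2=8$ fundamentals cancel it.

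\subsection{$Z_8$}

Here $\chi(\th^2)=i$. At the two fixed points of $\th$, eq.~(\ref{fc}) requires $f_x(\th^{2k})=16(i^k-1)$ for $k=1,3$, and $f_x(R)=0$. At each of them we have
\beq
N_{x,j}=(4,4,4,4),\qquad M_{x,j}=(4,-4,-4,4),
\eeq
for a total of 32 5-branes. The 9-branes form four regular representations of $G$, so all $t_x(s)$ vanish. The sum $\sum_jM_{x,j}\,i^{jk}$ equals $8(1-i^k)$ for $k=1,3$ and zero for $k=2$. With (\ref{tfb}) this gives the required charges.

At the two fixed points of $\th$ the 5-branes impose
\beq
\xi_{x,j}=(-1,1,1,-1)/V_3 .
\eeq
We take the opposite values at the other two fixed points of $\th^2$, which $\th$ exchanges, and $\xi=0$ elsewhere. This satisfies (\ref{xiinv}), and (\ref{ZO}) vanishes for every $l$.

\subsection{$Z_8'$}

The elements with $a_3=-1$ are $\th^{\pm2}$, so that $f_x(R)=-32$ at the four fixed points of $\th^2$. The group $G/H=Z_4$ permutes these points. Summing over images therefore gives (\ref{NM4}) at each of them. The 9-branes form four regular representations of $G$. The tadpoles cancel as in the $Z_4$ model, and (\ref{xi4}) solves the supersymmetry conditions.

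\subsection{$Z_{12}'$}

Now $\chi(\th^2)=w$. At the origin, eq.~(\ref{fc}) requires $f_0(\th^{2k})=16(w^k-1)$ for odd $k$, and zero for even $k$. The other three fixed points of $\th^3$ form the $H$-orbit of $y$, with $h_y=2$, and there $f_y(R)=-32$. Table~\ref{tm} gives
\beqa
N_{0,j}=(2,2,6,2,2,6),&\qquad& M_{0,j}=(4,-4,-4,-4,4,4),\nonumber\\
N_{y,j}=(2,2),&& M_{y,j}=(4,-4).
\eeqa
There are $20+3\cdot4=32$ 5-branes. Of the 32 9-branes, 24 are images of $B$ and the rest form $4\,\co_2+4\,\co_5$.

The charges $t_x(\th^{2k})$ vanish for odd $k$, because the multiplicities are invariant under $j\to j+3$. For $\th^4$ the 9-branes give $8w^4=-8w$ at all nine fixed points. The 5-branes add $-3\cdot8w^4=24w$ at the origin, so (\ref{t12}) holds.

The charges $f_0(\th^{2k})$ vanish for even $k$, because $M_{0,j+3}=-M_{0,j}$. Using $w^2=w-1$ we find
\beq
\sum_jM_{0,j}\,w^j=16(1-w),\qquad \sum_jM_{0,j}(-1)^j=8 .
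\eeq
Since $|1-w|=1$, these give $f_0(\th^2)=16(w-1)$ and $f_0(R)=-32$. The case $k=5$ is the complex conjugate of $k=1$. Finally, $f_y(R)=-32$.

The 5-branes impose
\beq
\xi_{0,j}=\left(-2,\,2,\,{\textstyle\frac23},\,2,\,-2,\,-{\textstyle\frac23}\right)/V_3,\qquad \xi_{y,j}=(-2,2)/V_3 ,
\eeq
and we set the other $\xi$'s to zero. This satisfies (\ref{xiinv}). The one remaining condition also holds, since
\beq
{\rm Im}\,Z(\co_2)=\frac1{72}\left(10-16-6-16+10\right)+\frac28=0 .
\eeq
This completes the proof of (ii).

\section{$Z_2\times Z_4$ and $Z_4\times Z_4$ models}

We now prove result (iii), for the orbifolds without discrete torsion on three square tori. We denote elements by $(a_1,a_2,a_3)$. The groups contain $R_1$, $R_2$ and $R_3$. Since $\chi(R_1)\chi(R_2)\chi(R_3)=1$, at least one type of O5-plane is exotic, as found in \cite{kr2}. We take $\chi=a_3$, so that only the O5$_3$-planes are exotic.

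We treat three cases together. The group $G$ is generated by the $R_i$ and by $(i,-i,1)$, by $(1,i,-i)$, or by both. The first two cases are $Z_2\times Z_4$, with and without vector structure in the $Z_4$, and the third is $Z_4\times Z_4$. Let $K$ be the subgroup of squares, which has index four. It is generated by $R_3$, by $R_1$, or by both.

Only the sectors $R_i\in K$ have twisted crosscap charges. The fixed tori of $R_i$ are labelled by pairs $(x_j,x_k)$ of half-periods. Let $u(x)=1$ for $x=0,\frac{1+i}2$, and $u(x)=0$ for $x=\frac12,\frac i2$. The square roots of $R_3$ are $(i,-i,1)^{\pm1}$ and $(i,i,-1)^{\pm1}$, and those of $R_1$ and $R_2$ follow by permutation. Eqs.~(\ref{tt}) and (\ref{tf}) become
\beqa
t(R_3)=32\,u(x_1)u(x_2),&\qquad& f(R_3)=0,\nonumber\\
t(R_{1,2})=0,&& f(R_{1,2})=-32\,u(x_j)u(x_k).
\label{t44}
\eeqa

We use 9-branes with fluxes $(m_1,m_2,m_3)=(1,1,-1)$, given by the line bundles
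\beq
L_p=\co(p_1)\otimes\co(p_2)\otimes\co(-p_3),\qquad p_j\in\{{\textstyle\frac12,\frac i2}\}.
\eeq
Here $\co(\pm p_j)$ is the line bundle on the $j$-th torus with divisor plus or minus the point $p_j$. We let $K$ act on sections as on meromorphic functions, times the character $\chi$. On the fixed torus $(x_j,x_k)$ we then have
\beq
\gamma_{R_i}=\chi(R_i)\,\sigma_{p_j}(x_j)\,\sigma_{p_k}(x_k),
\eeq
where $\sigma_p(x)=-1$ for $x=p$ and $+1$ otherwise. Note that $\sigma_{1/2}+\sigma_{i/2}=2u$.

Fix any $p$, and let $p'$ differ from it only in the second entry. The model is (\ref{EW}) with
\beq
W_0=2L_p+2L_{p'} .
\eeq
Thus $W$ consists of sixteen line bundles with the same fluxes. With $\omega_j$ the unit volume forms,
\beq
\ch(E)=32\cosh(\omega_1+\omega_2-\omega_3)=32+32\left([T_3]-[T_1]-[T_2]\right),
\eeq
which is (\ref{tu}). The sectors outside $K$ have no charge, by (\ref{indzero}).

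A rotation by $\pm i$ exchanges the two values of $p_j$. Hence, for $R_i\in K$, the pair $(p_j,p_k)$ takes each of its four values four times in $W$. The trace of $R_i$ is then $16\chi(R_i)\,u(x_j)u(x_k)$ on $W$. On $PW$, which has the opposite fluxes, it is $16\,u(x_j)u(x_k)$. Therefore
\beq
t(R_i)=16\,(\chi(R_i)+1)\,u(x_j)u(x_k),\qquad f(R_i)=16\,m_i\,(\chi(R_i)-1)\,u(x_j)u(x_k),
\eeq
which is (\ref{t44}).

Every brane has a central charge proportional to $(V_1+i)(V_2+i)(V_3-i)$ or to its conjugate. The model is therefore supersymmetric, with no blow-up, when
\beq
V_3=\frac{V_1V_2-1}{V_1+V_2},\qquad V_1V_2>1 .
\eeq
This proves (iii). The argument of section 3 does not apply to these models, because each torus is transverse to some O5-plane.

For $Z_2\times Z_4$ each $\Ind\,L_p$ splits in two, and the gauge group is $U(2)^4$. For $Z_4\times Z_4$ it is $U(2)^2$. In that case the index for the group $K$ is
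\beq
\ind_K(L_p\otimes L_q\,\chi^{-1})=-2-2\sum_{j<k}\delta_{p_jq_j}\delta_{p_kq_k} ,
\eeq
which sums to $-14$ over either $G$-orbit of $q$. Eqs.~(\ref{probe}) and (\ref{spec}) then give the chiral spectrum $14\,[(\ov A,1)+(1,\ov A)+(\ov2,\ov2)]$.

Together with the eleven cases of \cite{early,zwart,afiv}, results (ii) and (iii) provide a supersymmetric orientifold for every Abelian $N$=1 point group.

\section{Appendix}

{\large\bf Indices and tadpoles}
\medskip

We obtain the tadpole conditions from open string Witten indices, following \cite{bh}. The equivariant index theorem \cite{as} on $X$ reads
\beq
\ind(E)=\frac1{|G|}\sum_{g\in G}\int_{X^g}\frac{\ch_g(E)}{\prod_{a_j(g)\ne1}(1-a_j(g))} .
\label{index}
\eeq
Let ${\cal F}$ be any equivariant probe brane. The overlap of the R-R ground state parts of $E$ and ${\cal F}$ is the cylinder index $\ind(E^\vee\otimes{\cal F})$.

The overlap of the crosscap with ${\cal F}$ is the M\"obius index of the strings from $P{\cal F}$ to ${\cal F}$. Their ground states are the Dirac zero modes of ${\cal F}\otimes{\cal F}\,\chi^{-1}$, and $\Omega$ exchanges the two factors. This index is therefore $\ind(\psi^2{\cal F}\,\chi^{-1})$, where $\psi^2{\cal F}={\rm Sym}^2{\cal F}-\Lambda^2{\cal F}$.

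The overlap is a non-degenerate form on R-R charges. Hence the tadpoles vanish if and only if
\beq
\ind(E^\vee\otimes{\cal F})=4\;\ind(\psi^2{\cal F}\,\chi^{-1})\qquad\mbox{for all }{\cal F}.
\label{probe}
\eeq
The factor 4 comes from the non-compact directions and gives the 32 9-branes of type I theory. Both sides are invariant under deformations of the conformal field theory.

To expand (\ref{probe}) we use $E^\vee=E\,\chi^{-1}$. We also use that $\ch_g(\psi^2{\cal F})$ is the restriction of $\ch_{g^2}({\cal F})$ to $X^g$, with its $2k$-form part multiplied by $2^k$. The forms $\ch_s({\cal F})$ on the different $G$-orbits of fixed components are independent, so we can compare their coefficients.

For $s=1$, the term $g=1$ on the right is $32\int_X\ch({\cal F})$. The sixteen tori of $g=R_i$ give
\[
4\,\chi(R_i)\cdot16\cdot\frac24\int_{T_i}\ch({\cal F}).
\]
This is (\ref{tu}).

For $s\neq1$, let $C$ be a component of $X^s$ of complex dimension $c=0$ or $1$. The coefficient of $\int_C\ch_s({\cal F})$ gives
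\beq
\frac{\chi(s)^{-1}\,t_C(s)}{\prod'(1-a_j(s))}=4\sum_{g^2=s,\ C\subset X^g}\frac{2^c\,\chi(g)^{-1}}{\prod'(1-a_j(g))},
\eeq
where the products run over the planes normal to $C$. Since $\chi(s)=\chi(g)^2$ and $a_j(s)=a_j(g)^2$, this is (\ref{tt}).

When $c=1$ we must also compare the coefficients of the zero-form part of $\ch_s({\cal F})$. On the right this receives contributions from the roots $g$ which reflect $C$, each with four fixed points on $C$. Thus
\beq
\frac{\chi(s)^{-1}\,f_C(s)}{\prod'(1-a_j(s))}=4\sum_g\frac{4\,\chi(g)^{-1}}{2\prod'(1-a_j(g))} .
\eeq
For these roots $a_ja_k=-1$, so that $(1+a_j)(1+a_k)=a_j+a_k$. This is (\ref{tf}).

The same indices give the chiral spectrum. For irreducible stacks $a$ and $b$ in $W$, with multiplicities $n_a$ and $n_b$, the net numbers of bifundamental, antisymmetric and symmetric representations are
\beqa
\#(\ov n_a,n_b)=\ind(a^\vee\otimes b),&\qquad&\#(n_a,n_b)=\ind(a\otimes b\,\chi^{-1}),\nonumber\\
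\#A_a+\#S_a=\ind(a\otimes a\,\chi^{-1}),&&\#A_a-\#S_a=\ind(\psi^2a\;\chi^{-1}).
\label{spec}
\eeqa
The $SU(n_a)^3$ anomaly is $\ind(E^\vee\otimes a)-4(\#A_a-\#S_a)$. It vanishes in all our models, by (\ref{probe}) with ${\cal F}=a$.

\bigskip
\noindent{\large\bf Discrete charges}
\medskip

Finally we check the $Z_2$-valued charges by the criterion of \cite{ura}. Every probe ${\cal F}$ with gauge group $USp(2)$ must have an even number of doublets. This number is
\beq
\nu=\ind(W^\vee\otimes{\cal F})=\ind_K(W_0^\vee\otimes{\cal F}).
\eeq
It is even whenever $W_0$ is twice another class. This covers $Z_4$, $Z_8$ and the models of section 5.

For $Z_8'$ and $Z_{12}'$, let $r_{x,j}$ and $e_{x,j}$ be the rank and degree of the $\chi^j$ eigenbundle of ${\cal F}$ on $x\times T^2_3$. Since $P{\cal F}={\cal F}$, we have $r_{x,1-j}=r_{x,j}$, $e_{x,1-j}=-e_{x,j}$ and $\int_X\ch({\cal F})=0$. The branes $\co_l$ come in even numbers, and $B$ contributes $\int_X\ch({\cal F})=0$. A brane $D_{x,j}(n,m)$ contributes $m\,r_{x,j}-n\,e_{x,j}$.

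Let $e_x^+$ be the degree of the $R$-even part of ${\cal F}$ at $x$. In $Z_8'$ the four ranks $r_{x,0}$ are equal. In $Z_{12}'$ all $m$ are even, all $n$ are odd, and $e_{0,5}=-e_{0,2}$. In both cases we obtain
\beq
\nu\equiv\sum_{x\in\Fix\th^{N/4}}e^+_x\equiv\sum_{x\in\Fix R}e^+_x\pmod 2 .
\eeq
The second step holds because $\th^{N/4}$ pairs the other twelve points. Now (\ref{index}), applied to the group $\{1,R\}$, gives the integer $\frac14\sum_{x\in\Fix R}e_x^+$. Hence $\nu$ is even.

\end{document}
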